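\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ker}{{\rm Ker}\,}
\newcommand{\ann}{{\rm ann}}
\newcommand{\Tt}{\mathcal{T}}

\begin{document}
\title{Sharp bounds for existence and uniqueness\\ of integrals on coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iovanov proved that a coalgebra $C$ is co-Frobenius if and only if the space of integrals $\int_M=\Hom^C(C,M)$ has dimension $\dim M$ for every finite dimensional right comodule $M$. We determine exactly how far this equality can be relaxed to linear bounds on left and right integrals. If $\dim\int_S\leq\dim S$ for the simple left and right comodules $S$, then $\int_M$ is isomorphic to the largest subcomodule of $M$ defined over a fixed semiperfect subcoalgebra. In this case $C$ is co-Frobenius as soon as $\dim\int_M\geq a\dim M$ for some $a>0$, however small. For semiperfect coalgebras, either half of the equality, assumed on both sides, implies the other half. In general the upper bound admits no relaxation: for each $\epsilon>0$ we construct a coalgebra which is not semiperfect, although $\dim M\leq\dim\int_M\leq(1+\epsilon)\dim M$ on both sides. For pointed coalgebras the critical constant is $2$.
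\end{abstract}

\section*{Introduction}

The Haar integral of a compact group exists and is unique up to a scalar. For Hopf algebras existence may fail, but it implies uniqueness, by a theorem of Sullivan \cite{Su}. Moreover, a nonzero integral exists precisely when the underlying coalgebra is co-Frobenius \cite{L}.

\vspace{.3cm}

Integrals also make sense for a coalgebra $C$. To a finite dimensional right comodule $M$ one attaches the space of left integrals $\int_{l,M}=\Hom^C(C,M)$, and to a finite dimensional left comodule $N$ the analogous space $\int_{r,N}$ of right integrals. Following Iovanov \cite{I}, we say that \emph{left existence} holds if $\dim\int_{l,M}\geq\dim M$ for all $M$, and that \emph{left uniqueness} holds if $\dim\int_{l,M}\leq\dim M$ for all $M$. The right hand notions are defined in the same way. \c{S}tefan \cite{St} obtained equality for several classes of co-Frobenius coalgebras. The main theorem of \cite{I} says that left existence and left uniqueness together characterize the co-Frobenius coalgebras. D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and Toader \cite{DNT} extended the estimates for co-Frobenius coalgebras to comodules of finite support. Shibata and Shimizu \cite{SS} studied the rational part of $\Hom^C(C,-)$ as a Nakayama functor.

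It is shown in \cite{I} that neither two-sided existence nor two-sided uniqueness is enough by itself. In those examples, however, the spaces of integrals are infinite dimensional or zero. This leaves the whole intermediate range open. In particular, one may ask whether existence implies uniqueness, as it does for Hopf algebras, once the spaces of integrals are known to be finite dimensional.

\vspace{.3cm}

We settle this range completely. Let $0\leq a_l,a_r\leq 1\leq b_l,b_r\leq\infty$, and consider the conditions
\begin{equation}\label{bounds}
\begin{aligned}
a_l\dim M&\leq\dim{\textstyle\int_{l,M}}\leq b_l\dim M,\\
a_r\dim N&\leq\dim{\textstyle\int_{r,N}}\leq b_r\dim N
\end{aligned}
\end{equation}
for all finite dimensional right comodules $M$ and left comodules $N$. (The value $\infty$ means that no upper bound is imposed.) Theorem \ref{class} states that, over any field, these conditions characterize the co-Frobenius coalgebras if and only if
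$$a_l=b_l=1,\qquad\text{or}\qquad a_r=b_r=1,\qquad\text{or}\qquad b_l=b_r=1\ \text{ and }\ a_l+a_r>0 .$$
The first two cases are Iovanov's theorem, which we use. In the third, uniqueness has to be checked only on simple comodules, and an arbitrarily small fraction of existence suffices.

\vspace{.3cm}

Behind the third case is a formula for the integrals of any coalgebra with two-sided uniqueness (Theorem \ref{structure}). There is a canonical semiperfect subcoalgebra $D$ such that $\int_{l,M}$ is isomorphic to the largest $D$-subcomodule of $M$. The co-Frobenius case is $D=C$, and every semiperfect coalgebra occurs as $D$. We also show that for a one-sided semiperfect coalgebra, two-sided existence and two-sided uniqueness are each equivalent to being co-Frobenius (Theorem \ref{main}). Without semiperfectness, existence does not imply uniqueness, even if uniqueness is assumed up to a factor $1+\epsilon$ (Theorem \ref{counter}). For this we construct a filtered coalgebra whose rational dual is its own associated graded bicomodule.

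\vspace{.3cm}

Some ingredients are classical. In finite dimension, the fact that uniqueness implies the Frobenius property is Nakayama's socle criterion \cite{N}, and our use of duals of simple modules follows Nakayama and Dieudonn\'e \cite{D}. The count with the transpose in Proposition \ref{balanced} is that of Auslander and Reiten \cite{AR}. The construction in Section 3 uses the multiplication of Brown's generalized matrix algebras \cite{B}, and adjoins idempotent ideals one at a time in the manner of Dlab and Ringel \cite{DR}.

\section{General results}

Our reference for coalgebras is \cite{DNR}. Let $C$ be a coalgebra over a field $K$ and put $A=C^*$. We identify right comodules with rational left $A$-modules, and left comodules with rational right $A$-modules. The ideals $F^\perp$, for $F$ a finite dimensional subcoalgebra, have finite codimension and form a downward directed family with zero intersection. An element of an $A$-module is rational if and only if one of them annihilates it. The two-sided ideals $Rat({}_AA)$ and $Rat(A_A)$ are denoted by $R_l$ and $R_r$.

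Let $\Tt$ be a set of representatives of the simple right comodules. For $T\in\Tt$ we fix an idempotent $e=e_T\in A$ lifting a primitive idempotent of $C_0^*$ which acts nontrivially on $T$. The injective envelopes of $T$ and $T^*$ are $E(T)=C\cdot e$ and $E(T^*)=e\cdot C$, and
$$E(T)^*\simeq eA,\qquad E(T^*)^*\simeq Ae$$
(see also \cite[Section 2]{DNT}). The only simple rational left module not killed by $e$ is $T$, and the only such right module is $T^*$. The coalgebra is \emph{left semiperfect} if all the $e_TA$ are finite dimensional, \emph{right semiperfect} if all the $Ae_T$ are, and \emph{semiperfect} if both hold. It is \emph{co-Frobenius} if it embeds in $A$ both as a left and as a right module. Co-Frobenius coalgebras are semiperfect \cite{L}.

\begin{theorem}[{\cite[Theorem 2.1]{I}}]\label{iov}
A coalgebra is co-Frobenius if and only if it has left existence and left uniqueness, and if and only if it has right existence and right uniqueness.
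\end{theorem}

For a finite dimensional rational module $X$, left or right, put $X^\vee=\Hom_A(X,A)$. This is a module on the other side. By \cite[Lemma 1.2]{I},
$${\textstyle\int_{l,M}}\simeq(M^*)^\vee,\qquad {\textstyle\int_{r,N}}\simeq(N^*)^\vee .$$
So left integrals are the duals of right modules, and right integrals are the duals of left modules. For a submodule $U\subseteq X$, left exactness gives
\begin{equation}\label{subadd}
\dim X^\vee\leq\dim U^\vee+\dim(X/U)^\vee .
\end{equation}
Hence finiteness of the spaces of integrals, and the upper bounds in (\ref{bounds}), need only be tested on simple comodules.

\begin{lemma}\label{finite}
(i) Every finite dimensional left or right submodule of $A^n$ is rational. In particular, $X^\vee$ is rational whenever it is finite dimensional.\\
(ii) A rational one-sided ideal of $A$ with finite dimensional socle is finite dimensional.\\
(iii) If all the spaces of left and right integrals are finite dimensional, then $R_l=R_r$.
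\end{lemma}
\begin{proof}
(i) Let $L\subseteq A^n$ be a finite dimensional left submodule. Choose $F$ with $L\cap(F^\perp)^n=0$. Then $F^\perp L\subseteq L\cap(F^\perp)^n=0$. The right hand case is the same, and $X^\vee$ embeds in $A^n$ if $X$ has $n$ generators.

(ii) Choose $F$ such that $F^\perp$ meets the socle of the ideal $L$ trivially. The socle is essential in $L$, so $L\cap F^\perp=0$ and $L$ embeds in $A/F^\perp$.

(iii) If $rF^\perp=0$, then $Ar\subseteq\{a\in A\mid aF^\perp=0\}\simeq(A/F^\perp)^\vee$, which is finite dimensional. By (i), $r\in R_l$. The other inclusion follows by symmetry.
\end{proof}

The next notion is the only part of existence that we need in the presence of uniqueness.

\begin{definition}
For $T\in\Tt$, let $\iota(T)\in\mathbb{N}\cup\{\infty\}$ be the supremum of $\dim\int_{l,M}$ over the finite dimensional subcomodules $M$ of $E(T)$. We say that $C$ has weak left existence if $\iota(T)=\infty$ whenever $E(T)$ is infinite dimensional.
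\end{definition}

This holds if $\dim\int_{l,M}\geq a\dim M$ for some $a>0$. More generally, it holds if $\dim\int_{l,M}\geq h(\dim M)$ for the comodules $M$ with simple socle, where $h$ is any function tending to infinity.

\begin{lemma}\label{iota}
We have $\iota(T)=\dim R_re_T$. If $C$ has weak left existence and $\iota(T)<\infty$ for all $T\in\Tt$, then $C$ is semiperfect.
\end{lemma}
\begin{proof}
Let $e=e_T$. For a finite dimensional $M\subseteq E(T)$ write $M^*=eA/U$. Then $(M^*)^\vee$ is identified with $\{r\in Ae\mid rU=0\}$. These spaces increase with $M$, and they lie in $R_re$ because $rA$ is a quotient of $M^*$. Conversely, an element of $R_re$ is killed on the right by some $F^\perp$. It then lies in the space attached to $M=F\cdot e$, for which $U=eA\cap F^\perp$. This proves the formula.

Under the stated hypotheses, each $eA$ is finite dimensional, so $e\in R_r$ by Lemma \ref{finite}. Since $R_r$ is an ideal, $Ae=R_re$, and this is finite dimensional too.
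\end{proof}

\begin{proposition}\label{balanced}
Let $C$ be semiperfect, with $\dim e_TA=\dim Ae_T$ for all $T\in\Tt$. Then any one of left existence, right existence, left uniqueness and right uniqueness implies that $C$ is co-Frobenius.
\end{proposition}
\begin{proof}
All modules here are finite dimensional and rational. Put $\delta(X)=\dim X^\vee-\dim X$. Every module is a quotient of a finite direct sum $P$ of modules $e_TA$, or of modules $Ae_T$. Since $(eA)^\vee=Ae$ and $(Ae)^\vee=eA$, such a $P$ satisfies $P^{\vee\vee}=P$ and $\delta(P)=0$.

Suppose that $\delta\leq0$ on all right modules. Writing $X=P/U$, we get $0\leq\delta(U)+\delta(X)$ from (\ref{subadd}). Hence $\delta(X)=0$, and Theorem \ref{iov} applies. The same argument works for left modules.

Now suppose that $\delta\geq0$ on all right modules. Take a left module $Y$ with a presentation $P_1\to P_0\to Y\to0$ by modules as above. Let $X$ be the cokernel of $P_0^\vee\to P_1^\vee$. We have exact sequences
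$$0\to Y^\vee\to P_0^\vee\to P_1^\vee\to X\to0,\qquad 0\to X^\vee\to P_1\to P_0\to Y\to0 .$$
Adding their alternating sums of dimensions gives $\delta(X)+\delta(Y)=0$. Thus $\delta\leq0$ on all left modules, and we are in a case already treated. The remaining case is symmetric.
\end{proof}

\section{Uniqueness of integrals and co-Frobenius coalgebras}

For a subcoalgebra $D$ and a right $C$-comodule $(M,\rho)$, let $M_D=\rho^{-1}(M\otimes D)$. This is the largest subcomodule of $M$ which is a $D$-comodule. The following theorem computes the integrals from uniqueness alone.

\begin{theorem}\label{structure}
Assume that $\dim\int_{l,T}\leq\dim T$ and $\dim\int_{r,T^*}\leq\dim T$ for all $T\in\Tt$. Then $R_l=R_r=:R$, and
$$D=\{a\in A\mid Ra=0\}^\perp$$
is a semiperfect subcoalgebra of $C$ which is isomorphic to $R$ as a left comodule. For finite dimensional right comodules $M$ there is a natural isomorphism of vector spaces
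$${\textstyle\int_{l,M}}\simeq M_D .$$
Moreover, $\iota(T)<\infty$ for all $T\in\Tt$, and $C$ is co-Frobenius if and only if $D=C$.
\end{theorem}
\begin{proof}
The equality $R_l=R_r$ follows from Lemma \ref{finite}(iii). All simple modules below are rational.

\emph{Step 1: duals of simple modules.} Let $X$ be a simple right module with $X^\vee\neq0$, and choose a simple submodule $Y\subseteq X^\vee$. The evaluation map $X\to Y^\vee$ is nonzero, hence injective. Therefore
$$\dim X\leq\dim Y^\vee\leq\dim Y\leq\dim X^\vee\leq\dim X .$$
So $X^\vee=Y$ is simple of the same dimension as $X$, and $Y^\vee\simeq X$. The same holds with the sides exchanged.

\emph{Step 2: $eR$ and $Re$ are finite dimensional for $e=e_T$.} For a simple right module $X$ we have $\Hom_A(X,eR)=eX^\vee$. This space is finite dimensional. By Step 1 it is nonzero only if $X^\vee\simeq T$, which forces $X\simeq T^\vee$. Thus $eR$ has finite dimensional socle, and Lemma \ref{finite}(ii) applies. The argument for $Re$ is symmetric. By Lemma \ref{iota}, $\iota(T)<\infty$.

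\emph{Step 3: the socle of $R$.} Let $X$ and $Y=X^\vee\neq 0$ be as in Step 1, and let $Z$ be the sum of the right ideals isomorphic to $X$. Then $Z=\sum_{x\in X}\{y(x)\mid y\in Y\}$, so $Z$ is also a sum of left ideals isomorphic to $Y$. By symmetry it is the sum of all such left ideals. The socle of $R$, on either side, is the direct sum of these ideals $Z$.

The algebra $A_X=A/\ann(X)$ is simple, and
$$\dim\Hom_A(X,Z)=\dim X^\vee=\dim X=\dim\Hom_A(X,A_X).$$
Hence $Z\simeq A_X$ as right modules, and likewise $Z\simeq A/\ann(Y)$ as left modules. Choose $z_0$ with $z_0A=Z$. Its left annihilator equals that of $Z$, which is $\ann(Y)$. Comparing dimensions, we obtain $Az_0=Z$ as well.

\emph{Step 4: the subcoalgebra $D$.} The $X$-isotypic part of the socle of $C$ is the simple subcoalgebra $C_X=\ann(X)^\perp$, which is isomorphic to $A_X$ as a right module. So the socle of $R$ embeds in $C$. Since $C$ is injective and the socle is essential, this embedding extends to a monomorphism of left comodules $\theta:R\to C$. By dimensions, $\theta(Z)=C_X$. With $\lambda=\varepsilon\circ\theta$ we have
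$$a(\theta(r))=\lambda(ra)\qquad(a\in A,\ r\in R).$$

We claim that $\Ker\lambda$ contains no nonzero left ideal. Otherwise it contains $Az$ for a nonzero element $z$ of one of the ideals $Z$. Write $z=z_0a$. Then $Za=Az_0a=Az$, so $\lambda(Za)=0$. This says that $a$ vanishes on $\theta(Z)=C_X$, that is, $a\in\ann(X)$. But then $z=z_0a=0$, a contradiction.

Since $Ra$ is a left ideal for every $a\in A$, the claim gives
$$\theta(R)^\perp=\{a\mid\lambda(Ra)=0\}=\{a\mid Ra=0\}.$$
This is a two-sided ideal. Hence $\theta(R)$ is a subcoalgebra, and it equals $D$.

\emph{Step 5: conclusion.} There is a natural isomorphism $M\simeq\Hom_A(M^*,C)$ which sends $m$ to the map $\xi\mapsto(\xi\otimes{\rm id})\rho(m)$. This map has its image in $D$ exactly when $m\in M_D$. Consequently
$${\textstyle\int_{l,M}}\simeq\Hom_A(M^*,R)\simeq\Hom_A(M^*,D)\simeq M_D .$$
A simple right $D$-comodule $T$ has injective envelope $E(T)_D$ over $D$, of dimension $\iota(T)<\infty$. A simple left $D$-comodule $X$ embeds in $R$, so $X^\vee\simeq T$ for some $T\in\Tt$, and then $X$ embeds in $e_TR$. The latter is finite dimensional, and it is injective over $D$ as a direct summand of $R\simeq D$. Thus $D$ is semiperfect. Finally, $M_D=M$ for all $M$ if and only if $D=C$, so the last assertion follows from Theorem \ref{iov}.
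\end{proof}

We can now give the new characterizations of co-Frobenius coalgebras.

\begin{theorem}\label{main}
For a coalgebra $C$ the following are equivalent:\\
(i) $C$ is co-Frobenius.\\
(ii) $\dim\int_S\leq\dim S$ for all simple left and right comodules $S$, and there is an $a>0$ such that $\dim\int_{l,M}\geq a\dim M$ for all finite dimensional right comodules $M$.\\
(iii) $C$ has left and right uniqueness, and weak left existence.\\
(iv) $C$ has left and right uniqueness, and is left or right semiperfect.\\
(v) $C$ has left and right existence, and is left or right semiperfect.\\
The versions of (ii) and (iii) with left and right exchanged are also equivalent to these.
\end{theorem}
\begin{proof}
Theorem \ref{iov} gives (i)$\Rightarrow$(ii) and, since co-Frobenius coalgebras are semiperfect, (i)$\Rightarrow$(v). The implication (ii)$\Rightarrow$(iii) follows from (\ref{subadd}).

(iii)$\Rightarrow$(iv) By Theorem \ref{structure} all the $\iota(T)$ are finite, so $C$ is semiperfect by Lemma \ref{iota}.

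(iv)$\Rightarrow$(i) By symmetry we may suppose that $C$ is left semiperfect. Weak left existence then holds vacuously, so $C$ is semiperfect by the previous implication. Uniqueness for the modules $eA$ and $Ae$ reads $\dim Ae\leq\dim eA\leq\dim Ae$. Now apply Proposition \ref{balanced}.

(v)$\Rightarrow$(i) This time we may suppose that $C$ is right semiperfect. Then $\iota(T)\leq\dim Ae_T<\infty$, so $C$ is semiperfect by Lemma \ref{iota}. Existence for $eA$ and $Ae$ reads $\dim Ae\geq\dim eA\geq\dim Ae$, and Proposition \ref{balanced} applies again.

The last assertion holds because (i) is left-right symmetric.
\end{proof}

For some classes of coalgebras, conditions on one side are enough.

\begin{corollary}\label{onesided}
Let $C$ be a direct sum of subcoalgebras with finite dimensional coradicals (for example, a cocommutative coalgebra). The following are equivalent, where $M$ runs over the finite dimensional right comodules:\\
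(i) $C$ is co-Frobenius.\\
(ii) There is an $a>0$ with $a\dim M\leq\dim\int_{l,M}\leq\dim M$ for all $M$.\\
(iii) $\dim M\leq\dim\int_{l,M}<\infty$ for all $M$.
\end{corollary}
\begin{proof}
By Theorem \ref{iov}, (i) implies (ii) and (iii). Comodules and their integrals split along the summands of $C$, so for the converses we may assume that $\Tt$ is finite. Under (ii) or (iii), $R_r$ has finite dimensional socle, so it is finite dimensional. By Lemma \ref{iota}, $C$ is semiperfect, hence finite dimensional.

The multiplicity $p(T)$ of $E(T)$ in $C$ equals that of $E(T^*)$, so
$$\sum_Tp(T)\,(\dim Ae_T-\dim e_TA)=0 .$$
The terms are all $\leq0$ under (ii) and all $\geq0$ under (iii). Thus they vanish, and Proposition \ref{balanced} applies.
\end{proof}

The \emph{Ext-graph} of $C$ has the simple left comodules as vertices. Two of them are joined if there is a nonsplit extension between them in either direction.

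\begin{corollary}\label{graph}
Suppose that the simple comodules of $C$ have bounded dimension, and that each vertex of the Ext-graph has finitely many neighbours. If (\ref{bounds}) holds with $a_l=a_r=1$ and finite $b_l,b_r$, then $C$ is co-Frobenius.
\end{corollary}
\begin{proof}
By Lemma \ref{finite}, $R_l=R_r=:R$. There is an integer $m$ with $\dim Y^\vee\leq m$ for all simple rational left modules $Y$. Fix $e=e_T$, and let $Y$ be such that $\Hom_A(Y,Re)=Y^\vee e\neq0$. Then $T^*$ is a composition factor of an indecomposable summand of $Y^\vee$. The composition factors of this summand span a connected subgraph with at most $m$ vertices. So $Y^\vee$ has a simple submodule $X$ at distance less than $m$ from $T^*$.

There are finitely many such $X$. The inclusion $X\to Y^\vee$ corresponds to a nonzero map $Y\to X^\vee$, so each $X$ accounts for finitely many $Y$. Hence $Re$ has finite dimensional socle, and it is finite dimensional by Lemma \ref{finite}(ii). By Lemma \ref{iota}, $C$ is semiperfect, and Theorem \ref{main}(v) applies.
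\end{proof}

\section{Examples and the optimal bounds}

We first show that in general the upper bound in Theorem \ref{main}(ii) cannot be relaxed, even in the presence of full existence on both sides.

\begin{theorem}\label{counter}
For every field $K$ and every integer $q\geq1$ there is a nonzero coalgebra $C$ of countable dimension such that
$$\dim M\leq\dim{\textstyle\int_M}\leq\Big(1+\frac1q\Big)\dim M$$
for all finite dimensional left and right comodules $M$, while no $E(T)$ and no $E(T^*)$ is finite dimensional. For $q=1$ the coalgebra is pointed.
\end{theorem}
\begin{proof}
\emph{Step 1: construction.} We define finite dimensional algebras $A_n$, with ideals $I_n$ and $R_n$ satisfying $R_nI_n=I_nR_n=0$. Start with $A_0=I_0=K$ and $R_0=0$.

Given these data for $n$, the dual $Q_n=I_n^*$ is a bimodule over $A_n/R_n$. Let $\Lambda_n=(A_n/R_n)\ltimes Q_n$ be the trivial extension, in which $Q_n$ is an ideal of square zero. Let $\phi_n:A_n\to\Lambda_n$ be the canonical algebra map. Its kernel is $R_n$.

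Let $I_{n+1}$ be the space of square matrices over $\Lambda_n$ with rows and columns indexed by $0,\dots,q$. Denote the matrix units by $E_{ij}$, and put $f=E_{11}+\dots+E_{qq}$. On $A_{n+1}=A_n\oplus I_{n+1}$ define
\begin{equation}\label{prod}
(a,u)(a',u')=\big(aa',\ \phi_n(a)u'+u\phi_n(a')+ufu'\big),
\end{equation}
where elements of $\Lambda_n$ are viewed as scalar matrices. This product is associative because $f$ commutes with scalar matrices, and its unit is $(1,0)$. The subspace $I_{n+1}$ is an ideal with quotient $A_n$. It satisfies $I_{n+1}^2=I_{n+1}$, since $E_{ij}=E_{i1}fE_{1j}$.

We identify $Q_n$ with $Q_nE_{00}\subseteq I_{n+1}$. Since $fE_{00}=E_{00}f=0$, it is annihilated by $I_{n+1}$ on both sides, and it is an ideal of $A_{n+1}$ isomorphic to $I_n^*$ as a bimodule. The subspace $R_n\subseteq A_n$ is also an ideal of $A_{n+1}$ annihilated by $I_{n+1}$, because $\phi_n(R_n)=0$. We complete the induction by putting $R_{n+1}=R_n\oplus Q_n$.

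Let $C=\bigcup_nA_n^*$, so that $A=C^*=\varprojlim A_n=\prod_nI_n$. Let $N_n=\prod_{m>n}I_m$ be the kernel of $A\to A_n$. An element of an $A$-module is rational if and only if some $N_n$ kills it. Below, $I_n$ is regarded as an $A$-bimodule through $A\to A_n$. We treat right modules; the arguments for left modules are obtained by exchanging rows and columns.

\emph{Step 2: $Rat(A_A)=\bigoplus_nQ_n$.} We have $Q_n\subseteq R_m$ for $m>n$. Hence $Q_n$ is annihilated by $N_n$ on both sides, and it is a rational ideal of $A$ isomorphic to $I_n^*$.

Conversely, suppose that $aN_m=0$, and let $a_n$ be the image of $a$ in $A_n$. For $n\geq m$ write $a_{n+1}=(a_n,u)$. Multiplying on the right by the identity matrix in $I_{n+1}$ gives $\phi_n(a_n)+uf=0$. Column $0$ of $uf$ vanishes, so $\phi_n(a_n)=0$ and $a_n\in R_n$. As this holds for all large $n$, we have $a=(x_n)_n\in\prod_nQ_n$. For $n>m$ the equality $aN_m=0$ gives $x_nI_n=0$. This means that the functional $x_n\in I_n^*$ vanishes on $I_n^2=I_n$. So $x_n=0$ for $n>m$, as required.

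For $m\leq n$ we have $Q_n\subseteq N_m$, so $Q_mQ_n=Q_nQ_m=0$. Thus $Rat(A_A)$ contains no nonzero idempotent. By Lemma \ref{finite}(i), no $e_TA$ is finite dimensional.

\emph{Step 3: existence.} Let $X$ be a finite dimensional rational right module. The coalgebra $C$ is filtered by the submodules $A_n^*$, with successive quotients $I_n^*$. By left exactness and Step 2,
$$\dim X=\dim\Hom_A(X,C)\leq\sum_n\dim\Hom_A(X,I_n^*)=\dim X^\vee .$$

\emph{Step 4: the upper bound.} By (\ref{subadd}) we may take $X$ simple. Let $k$ be the least integer with $XN_k=0$. We have $\Hom_A(X,I_n^*)=(X\otimes_AI_n)^*$. This vanishes for $n<k$, because $X=XN_n$ and $N_n$ acts as zero on the bimodule $I_n$. It vanishes for $n>k$, because $I_n=I_n^2$ and $XI_n=0$. Hence $\dim X^\vee=\dim(X\otimes_{A_k}I_k)$.

If $k=0$, this equals $\dim X$. If $k\geq1$, then by (\ref{prod}) the left module $I_k$ is the direct sum of its $q+1$ columns, which are all isomorphic. The element $g=(0,f)$ is idempotent, and $A_kg$ is the sum of $q$ of these columns. Therefore
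$$\dim X^\vee=\frac{q+1}{q}\dim(X\otimes_{A_k}A_kg)=\frac{q+1}{q}\dim Xg\leq\frac{q+1}{q}\dim X .$$

\emph{Step 5: the case $q=1$.} The map $(a,u)\mapsto(a,\phi_n(a)+u_{11})$ is a surjective algebra map $A_{n+1}\to A_n\times\Lambda_n$. Its kernel is $\{(0,u)\mid fuf=0\}$, whose cube is zero by (\ref{prod}). Every simple $\Lambda_n$-module is killed by $Q_n$, so it is a simple $A_n$-module. By induction, all simple $A_n$-modules are one dimensional, and $C$ is pointed.
\end{proof}

The next example shows that the description of the integrals in Theorem \ref{structure} is complete.

\begin{example}\label{realize}\rm
Let $D\neq0$ be any semiperfect coalgebra. Its left and right rational duals coincide. They form a $D$-bicomodule $H=\bigoplus_iD^*e_i=\bigoplus_ie_iD^*$, for a complete family $(e_i)$ of orthogonal primitive idempotents (see \cite[Section 3.2]{DNR}). Let $\Gamma$ be the divided power coalgebra, so that $\Gamma^*=K[[t]]$. Let $C=(D\otimes\Gamma)\oplus H$ be the trivial coextension by $H$. Then
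$$A=D^*[[t]]\ltimes H^*,\qquad tH^*=H^*t=0 ,$$
and $D$ is a proper subcoalgebra of $C$ containing the coradical.

A rational element of $A$ is killed by a power of $t$, so it lies in $H^*$. For a finite dimensional rational right module $X$, put $X'=X/XD^\perp$. Then
$$X^\vee=\Hom_A(X,H^*)=(X'\otimes_{D^*}H)^*=\Big(\bigoplus_iX'e_i\Big)^*=(X')^* .$$
So $\dim\int_{l,M}=\dim M_D$, and similarly on the other side. In particular, $\dim\int_S=\dim S$ for every simple left or right comodule $S$, but $C$ is not co-Frobenius. Hence weak existence cannot be omitted from Theorem \ref{main}(iii), even if equality holds for the simple comodules on both sides.
\end{example}

\begin{example}\label{line}\rm
For a sequence $(p_n)_{n\in\mathbb{Z}}$ of positive integers, \cite[Example 3.7]{I} gives a semiperfect coalgebra with the following properties. Its simple right comodules $T_n$ have dimension $p_n$ and endomorphism ring $K$. The envelope $E(T_n)$ has length two, and $E(T_n)\simeq E(T_{n+1}^*)^*$.

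Thus $E(T_n)$ is the projective cover of $T_{n+1}$, and $E(T_{n+1}^*)$ is the projective cover of $T_n^*$. Since $C\simeq\bigoplus_nE(T_n)^{p_n}$ as a right comodule, and similarly on the left,
$$\dim{\textstyle\int_{l,M}}=\sum_np_{n-1}[M:T_n],\qquad\dim{\textstyle\int_{r,N}}=\sum_np_{n+1}[N:T_n^*].$$
Take $p_n=q$ for $n\leq0$ and $p_n=q+1$ for $n>0$. Then (\ref{bounds}) holds with
$$a_l=\frac{q}{q+1},\qquad b_l=a_r=1,\qquad b_r=\frac{q+1}{q}.$$
The coalgebra is not co-Frobenius, since $\dim\int_{l,T_1}=q<\dim T_1$.
\end{example}

We can now list all the linear bounds which characterize co-Frobenius coalgebras. A nonzero co-Frobenius coalgebra satisfies (\ref{bounds}) exactly when $a_l,a_r\leq1\leq b_l,b_r$, so only this range is relevant.

\begin{theorem}\label{class}
Let $K$ be a field and let $0\leq a_l,a_r\leq1\leq b_l,b_r\leq\infty$.\\
(i) Every $K$-coalgebra satisfying (\ref{bounds}) is co-Frobenius if and only if one of the following holds:
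$$\text{\rm(a) } a_l=b_l=1;\qquad\text{\rm(b) } a_r=b_r=1;\qquad\text{\rm(c) } b_l=b_r=1\text{ and }a_l+a_r>0 .$$
(ii) Every semiperfect $K$-coalgebra satisfying (\ref{bounds}) is co-Frobenius if and only if
$$(a_l=1\text{ or }b_r=1)\quad\text{and}\quad(a_r=1\text{ or }b_l=1).$$
(iii) Let $a_l=a_r=a$ and $b_l=b_r=b$. Every pointed $K$-coalgebra satisfying (\ref{bounds}) is co-Frobenius if and only if $a>0$ and $b<2$.
\end{theorem}
\begin{proof}
(i) Conditions (a) and (b) suffice by Theorem \ref{iov}, and (c) suffices by Theorem \ref{main}. Suppose that none of them holds.
\begin{itemize}
\item If $b_l>1$ and $b_r>1$, Theorem \ref{counter} with $q$ large gives a counterexample.
\item If $b_l=1<b_r$, then $a_l<1$, and Example \ref{line} with $q$ large gives one. Its opposite coalgebra handles the case $b_r=1<b_l$.
\item If $b_l=b_r=1$, then $a_l=a_r=0$. The divided power coalgebra is a counterexample, since $K[[t]]$ has no nonzero rational elements and all the integrals vanish.
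\end{itemize}

(ii) The condition says that one of the pairs $(a_l,b_l)$, $(a_r,b_r)$, $(b_l,b_r)$, $(a_l,a_r)$ equals $(1,1)$. The first two suffice by Theorem \ref{iov}, and the last two by Theorem \ref{main}(iv) and (v). If $a_l<1$ and $b_r>1$, Example \ref{line} is a semiperfect counterexample for $q$ large. If $a_r<1$ and $b_l>1$, take its opposite.

(iii) The simple comodules of a pointed coalgebra are one dimensional. So $b<2$ forces $\dim\int_S\leq1$ for each of them, and Theorem \ref{main} applies if $a>0$. For $b\geq2$ use Theorem \ref{counter} with $q=1$, and for $a=0$ use the divided power coalgebra.
\end{proof}

\end{document}
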